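\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title[A short proof of unique prime factorization]
{A short proof of unique prime factorization\\
for type $\mathrm{II}_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{{\mathbb C}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\LG}{{\mathcal L}\G}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\eg}{\ell_2\G}
\newcommand{\ov}{\mathbin{\overline{\otimes}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

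\begin{document}
\begin{abstract}
We give a short proof of the unique prime factorization theorem of Ozawa
and Popa, and of its McDuff version, for type $\mathrm{II}_1$ factors
of subgroups of hyperbolic groups and of discrete subgroups of rank one
simple Lie groups. Apart from the amenability of the boundary action,
only elementary von Neumann algebra theory is used. The arguments
involving exactness, local reflexivity and the Akemann--Ostrand property
are replaced by taking the square root of a finite matrix.
\end{abstract}
\maketitle

\section{Introduction}
Ozawa and Popa \cite{OP} proved that a tensor product of factors of
hyperbolic groups splits only in the obvious ways. Their proof joins the
$C^*$-algebraic method of \cite{Oz} to the intertwining technique of
\cite{PoB}. In this note we derive their theorem directly from the
amenability of the boundary action. We begin by fixing notation.

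A countable group belongs to the class $\CC$ if it is ICC and
non-amenable, and embeds in a hyperbolic group or embeds discretely in a
connected simple Lie group of real rank one. Given
$\G_1,\ldots,\G_n\in\CC$ and $I\subset\{1,\ldots,n\}$, we put
$M_I=\overline{\bigotimes}_{k\in I}\LG_k$, with $M_\emptyset=\C1$. The
letter $\RR$ stands for the hyperfinite type $\mathrm{II}_1$ factor, and
$\tau$ for the normalized trace of any finite factor.

Let $M=N_1\ov N_2$ with $N_1,N_2$ of type $\mathrm{II}_1$, and let
$t>0$. For $d$ large, the amplifications $N_1^t$ and $N_2^{1/t}$ are the
corners of $\M_d\otimes N_1$ and $\M_d\otimes N_2$ by projections
$r_1,r_2$ of traces $t/d$ and $1/(td)$. The projection $r_1\otimes r_2$
is equivalent to $e_{11}\otimes e_{11}\otimes1$ in
$\M_d\otimes\M_d\otimes M$. This gives a decomposition
$M=N_1^t\ov N_2^{1/t}$, well defined up to unitary conjugacy.

The main theorem of \cite{OP} reads as follows.

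\begin{thm}\label{main1}
Let $\G=\G_1\times\cdots\times\G_n$ with all $\G_k\in\CC$, and let
$\LG=N_1\ov N_2$ with $N_1,N_2$ factors of type $\mathrm{II}_1$. There
are a partition $I_1\sqcup I_2=\{1,\ldots,n\}$, a number $t>0$ and a
unitary $u\in\LG$ such that
\[
uN_1^tu^*=M_{I_1}\quad\text{and}\quad uN_2^{1/t}u^*=M_{I_2}.
\]
\end{thm}

We prove its McDuff companion \cite[Theorem 2]{OP} at the same time.

\begin{thm}\label{main2}
Let $\G$ be as above, and let $\RR\ov\LG=N_1\ov N_2$ with $N_1,N_2$
McDuff factors of type $\mathrm{II}_1$. There are a partition
$I_1\sqcup I_2=\{1,\ldots,n\}$, a decomposition $\RR=\RR_1\ov\RR_2$ and
a unitary $u\in\RR\ov\LG$ such that
\[
uN_iu^*=\RR_i\ov M_{I_i},\qquad i=1,2.
\]
The factor $N_i$ is injective exactly when $I_i$ is empty.
\end{thm}

As in \cite{OP}, the proof has two steps and ends with an induction. The
first step shows that a subalgebra $N$ of a group factor $M$ as above
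either commutes with a finite projection in one of $n$ basic
constructions, or has amenable relative commutant. The difficulty is
that the boundary gives information about group elements, whereas the
unitaries $w\in N'\cap M$ lie only in the weak closure of the group
algebra. This gap is usually bridged by local reflexivity or by passing
to a bidual. Instead, we average over $\U(N)$ a finite positive matrix
built from the boundary action, and note that the result has entries in
$M$ itself. Its square root defines a finite rank operator $\eta$ with
$w\eta\approx\eta a$, where $a$ is a Kaplansky approximant of $w$ in the
group algebra. The element $a$ drops out of the state
$T\mapsto\Tr(\eta^*T\eta)$, which is therefore almost $w$-central.

The second step turns the finite projection into a conjugacy. Here we
use that a tensor factor $N$ and its relative commutant in the basic
construction generate the basic construction. The projection then
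exhibits a corner of $N$ as a tensor factor of a smaller group factor,
and no comparison of central traces is needed.

The first step alone gives the bounds on the number of commuting
subfactors in \cite[Theorems 7 and 8]{OP}. (We do not reprove the
further assertions made there about the position of the subfactors when
$m=n$.)

\begin{thm}\label{emb}
Let $\G$ be as above and let $N_1,\ldots,N_m$ be factors of type
$\mathrm{II}_1$. Then $m\le n$ in each of the following cases:
\begin{enumerate}
\item $N_1\ov\cdots\ov N_m\subset\LG$ and at most one $N_i$ is injective;
\item $N_1\ov\cdots\ov N_m\subset\RR\ov\LG$ and no $N_i$ is injective.
\end{enumerate}
\end{thm}

Let us compare with earlier proofs. In \cite{OP} the first step uses the
Akemann--Ostrand property, exactness of the $C^*$-algebra generated by
the two regular representations, local reflexivity, and the construction
of a hyperfinite subfactor with prescribed relative commutant. Later
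treatments \cite[Chapter 15]{BO}, \cite{CS}, \cite{HI}, \cite{Ch} cover
more algebras, and they also rely on local reflexivity. The deformation
arguments of \cite{PoF} and \cite{Pe} avoid it, but do not apply to the
groups in $\CC$ with property (T). Closest to our first step is the
proof of solidity by Boutonnet and Carderi \cite[Section 3]{BC}, which
works with central states on the nuclear crossed product of the boundary
action; the bidual methods of \cite{DKP} and \cite{DP} are related.

Several of our ingredients are borrowed. Averaging over $\U(N)$ in order
to kill relatively compact operators comes from \cite{Oz} and \cite{OP}.
The matrix that we average is the one used to prove nuclearity of
crossed products by amenable actions \cite{AD}, \cite[Chapter 4]{BO},
and approximating on one side only is familiar from the theory of
amenable traces \cite[Section 6.2]{BO}. The minimal norm and polar
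decomposition arguments are those of Popa's intertwining technique
\cite{PoB}, \cite{PoS}. The statements of Propositions \ref{pos} and
\ref{split} are known; see \cite[Theorem 15.1.5]{BO} for the first, and
\cite[Proposition 12]{OP}, \cite[Lemma 4.13]{HI}, \cite{IM} for the
second. What is offered here is their short direct proofs.

\section{A Result on Group Algebras}
Call a bounded function $f$ on a countable group $\Lambda$ \emph{small
at infinity} if $f(\,\cdot\,t)-f\in c_0(\Lambda)$ for every
$t\in\Lambda$. Products and left translates of such functions are again
small at infinity. The next lemma restates the amenability of the
boundary action, which is also the starting point of \cite{OP}. Besides
being ICC and non-amenable, it is all we need of the groups in $\CC$.

\begin{lem}\label{pou}
Let $\Lambda\in\CC$, let $S\subset\Lambda$ be finite and let $\e>0$.
There are non-negative functions $f_g$ $(g\in\Lambda)$ on $\Lambda$,
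small at infinity and zero for all but finitely many $g$, such that
$\sum_gf_g^2=1$ and
\[
\sum_h f_h(x)f_{sh}(sx)\ge1-\e
\]
for all $s\in S$ and all but finitely many $x\in\Lambda$. For an
amenable group $\Lambda$, the same holds with constant functions and for
all $x$.
\end{lem}
\begin{proof}
A group $\Lambda\in\CC$ acts properly by isometries on a proper
hyperbolic space $X$, namely a Cayley graph of the ambient hyperbolic
group or the symmetric space of the ambient Lie group
$G$.\footnote{If $G$ has infinite center, properness needs a check.
Being ICC, $\Lambda$ embeds in $\Ad G$. Let $H$ be the identity
component of its closure there. The commutator map of $G$ factors
through $\Ad G\times\Ad G$, so elements of $\Lambda$ with images near
$1$ commute, and $H$ is abelian. If $H$ were non-compact, $\Lambda$
would preserve its limit set of one or two points. It would then be
discrete in a closed amenable subgroup of $G$, hence amenable. So $H$ is
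a torus. Its normalizer permutes the weights of the adjoint
representation, and so acts on $H$ through a finite group. The ICC
property now forces the dense subgroup $\Lambda\cap H$ of $H$ to be
trivial. Thus $\Lambda$ is discrete in $\Ad G$.}
Its action on $\partial X$ is amenable (\cite{Ad}, \cite{AR}; see also
\cite[Sections 5.3 and 5.4]{BO}). This means that there are a finite set
$F\subset\Lambda$ and a continuous map
$\mu\colon\partial X\to\Prob(F)\subset\Prob(\Lambda)$ with
$\|\mu(sz)-s\mu(z)\|_1<\e$ for all $s\in S$ and $z\in\partial X$.

Extend $\mu$ to a continuous map $X\cup\partial X\to\Prob(F)$. The
inequality persists outside a compact subset of $X$. Fix $o\in X$ and
put $f_g(x)=\mu(xo)(g)^{1/2}$. The distance from $xto$ to $xo$ does not
depend on $x$, so $f_g$ is small at infinity. The estimate follows from
$\sqrt{ab}\ge\min(a,b)$.

For amenable $\Lambda$, take $f_g=|F|^{-1/2}1_F(g)$ with $F$ a F{\o}lner
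set.
\end{proof}

A von Neumann subalgebra $P$ of a finite factor $M$ is \emph{amenable}
(equivalently, injective) if some state $\psi$ on $\B(L^2(M))$ extends
$\tau|_P$ and satisfies $\psi(Tw)=\psi(wT)$ for all $w\in P$ and all
$T$. We use the standard facts that amenability of finite von Neumann
algebras passes to subalgebras, amplifications and tensor products, and
that $\LL\Lambda$ is amenable if and only if $\Lambda$ is; see \cite{Co}
and \cite[Chapter XV]{Ta}.

For the rest of this section, and in Section~\ref{proofs}, we let
\[
\G=\G_0\times\G_1\times\cdots\times\G_n,\qquad M=\LG,
\]
where $\G_1,\ldots,\G_n\in\CC$ and $\G_0$ is trivial or amenable and
ICC. We identify $L^2(M)$ with $\eg$, on which $\ell_\infty\G$ acts by
multiplication, and write $\lambda_s\delta_x=\delta_{sx}$ and
$\rho_t\delta_x=\delta_{xt^{-1}}$. For $1\le k\le n$ put
\[
Q_k=\LL\Big(\prod_{j\ne k}\G_j\Big),\qquad B_k=Q_k\ov\B(\eg_k)\supset M.
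\]
The factor $B_k$ carries the semifinite trace
$\Tr_k(T)=\sum_{g\in\G_k}\ip{T\delta_g}{\delta_g}$. The indicator
function $e_k$ of $\{x\in\G:x_k=1\}$ is a projection of trace $1$ in
$B_k$.

\begin{prop}\label{pos}
Let $N\subset M$ be a von Neumann subalgebra. If $P=N'\cap M$ is not
amenable, then $N'\cap B_k$ contains a non-zero projection of finite
trace for some $k\in\{1,\ldots,n\}$.
\end{prop}
\begin{proof}
\emph{Averaging.}
Let $\EE$ be the point-ultraweakly closed convex hull of the maps
$\Ad u$, $u\in\U(N)$, on $\B(\eg)$. It is compact. Its elements are
unital, completely positive and $N'$-bimodular. They map $M$ and each
$B_k$ into themselves and preserve $\tau$ on $M$. Choose $E\in\EE$
minimizing the lower semicontinuous function $\sum_k\Tr_k(E(e_k)^2)$;
the minimum is at most $n$. For $u\in\U(N)$ the map $\Ad u\circ E$ is
also a minimizer, so $E(e_k)\in N'\cap B_k$ by the parallelogram law. If
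some $E(e_k)$ is non-zero, one of its spectral projections is as
required. We therefore assume that $E(e_k)=0$ for all $k$, and show that
$P$ is amenable.

Call $Y\subset\G$ \emph{thin} if it is covered by finitely many sets of
the form $\{x:x_k=g\}$ with $1\le k\le n$. The indicator of such a set
is $\rho_g^*e_k\rho_g$, and $\rho_g\in N'$. Hence $E(1_Y)=0$ for thin
$Y$. By the Schwarz inequality $E(1_YT)=0$ for all $T\in\B(\eg)$, and so
\begin{equation}\label{thin}
\|E(fT)\|\le\|T\|\sup_{x\notin Y}|f(x)|\qquad(f\in\ell_\infty\G).
\end{equation}

\emph{The matrix.}
Fix a finite set $S\subset\G$ and $\e>0$. Apply Lemma~\ref{pou} to each
of $\G_0,\ldots,\G_n$, with the projection of $S$ and with $\e/(n+1)$,
and form the products $f_g(x)=\prod_kf_{g_k}(x_k)$. Then $f_g=0$ for $g$
outside a finite set $F$, and $\sum_gf_g^2=1$. For $s\in S$, the
function
\[
\varphi_s(x)=\sum_hf_h(x)f_{sh}(sx)
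\]
lies between $1-\e$ and $1$ outside a thin set. Put
\[
K_{g,h}=E(f_g\lambda_g\lambda_h^*f_h).
\]
The matrix $K=[K_{g,h}]_{g,h\in F}$ is positive, since $E$ is completely
positive. Moreover $f_h\lambda_s^*f_{sh}=f_h\,f_{sh}(s\,\cdot\,)\lambda_s^*$,
so that
\begin{equation}\label{diag}
\sum_hK_{h,sh}=E(\varphi_s\lambda_s^*)\qquad(s\in\G).
\end{equation}

We claim that $K_{g,h}\in M$. Indeed, $K_{g,h}=E(f\lambda_r)$, where
$r=gh^{-1}$ and $f$ is a product of functions of $x_1,\ldots,x_n$, each
small at infinity. For $t\in\G$, the function $f(\,\cdot\,t)-f$ is
therefore as small as we wish outside a suitable thin set. By
\eqref{thin},
\[
\rho_tK_{g,h}\rho_t^*-K_{g,h}=E\big((f(\,\cdot\,t)-f)\lambda_r\big)=0.
\]
Thus $K_{g,h}\in\rho(\G)'=M$.

\emph{The square root.}
The matrix $[c_{g,j}]=K^{1/2}$ also has entries in $M$, and
$K_{g,h}=\sum_jc_{g,j}c_{h,j}^*$. Put $c_{g,j}=0$ for $g\notin F$ and
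define a finite rank operator
\[
\eta\colon\eg\otimes\ell_2F\to L^2(M),\qquad
\eta(\delta_g\otimes\delta_j)=c_{g,j}.
\]
We abbreviate $\eta(a\otimes1)$ to $\eta a$. For $w\in M$ and $s\in\G$,
formula \eqref{diag} gives the Hilbert--Schmidt inner product
\[
\ip{w\eta}{\eta\lambda_s}=\sum_{h,j}\tau(c_{sh,j}^*\,w\,c_{h,j})
=\tau\big(wE(\varphi_s\lambda_s^*)\big).
\]
Taking $s=1$, we get $\ip{w\eta}{\eta}=\tau(w)$; in particular
$\|\eta\|_2=1$. If $w\in P$, then
$\tau(wE(\lambda_s^*))=\tau(E(w\lambda_s^*))=\tau(w\lambda_s^*)$. So by
\eqref{thin},
\[
|\ip{w\eta}{\eta\lambda_s}-\tau(w\lambda_s^*)|\le\e\|w\|
\qquad(w\in P,\ s\in S).
\]
Letting $S$ increase to $\G$ and $\e\to0$, we obtain a net $(\eta_i)$
with
\begin{equation}\label{lim}
\ip{w\eta_i}{\eta_ia}\to\tau(wa^*)\qquad(w\in P,\ a\in\lambda(\C\G)).
\end{equation}

\emph{The central state.}
Let $\psi$ be a weak$^*$ cluster point of the states
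$T\mapsto\ip{T\eta_i}{\eta_i}$ on $\B(L^2(M))$. It extends $\tau$. Let
$w\in\U(P)$ and $\delta>0$. By Kaplansky's density theorem, there is
$a\in\lambda(\C\G)$ with $\|a\|\le1$ and
$\operatorname{Re}\tau(wa^*)>1-\delta^2/2$. By \eqref{lim} we eventually
have $\|w\eta_i-\eta_ia\|_2<\delta$ and
$\|w^*\eta_i-\eta_ia^*\|_2<\delta$. Hence
\[
\ip{Tw\eta_i}{\eta_i}\approx\ip{T\eta_ia}{\eta_i}
=\ip{T\eta_i}{\eta_ia^*}\approx\ip{T\eta_i}{w^*\eta_i}
=\ip{wT\eta_i}{\eta_i},
\]
with two errors of at most $\delta\|T\|$ each. As $\delta$ is arbitrary,
$\psi(Tw)=\psi(wT)$. So $P$ is amenable.
\end{proof}

For $n=1$ and trivial $\G_0$ this is the solidity theorem of \cite{Oz},
since a diffuse algebra commutes with no non-zero projection of finite
rank.

\section{Tensor Factors and Unitary Conjugacy}
A \emph{tensor factor} of a finite factor $M$ is a subfactor $N$ which
generates $M$ together with $N^c=N'\cap M$; then $M=N\ov N^c$. Following
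\cite{HI}, we write $N\sim L$ for tensor factors $N,L$ if there are
projections $p\in N$, $p'\in N^c$, $q\in L$, $q'\in L^c$ and a non-zero
partial isometry $v\in M$ such that
\[
v^*v=pp',\qquad vv^*=qq',\qquad v(pNp)v^*=(qLq)q'.
\]
We call $\tau(p)/\tau(q)$ the \emph{ratio}. Taking relative commutants
gives $v(p'N^cp')v^*=q(q'L^cq')$, so $N^c\sim L^c$. It also follows that
$v$ may be cut down by non-zero subprojections of $p$ and $p'$, without
changing the ratio. Clearly $N\sim L$ remains true in $M\ov P$ for any
finite factor $P$. The next lemma is the usual bookkeeping for
amplifications.

\begin{lem}\label{amp}
The relation $\sim$ is an equivalence relation, and ratios multiply. If
$N$ and $N^c$ are of type $\mathrm{II}_1$ and $N\sim L$ with ratio $t$,
then some $u\in\U(M)$ satisfies $uN^tu^*=L$ and $u(N^c)^{1/t}u^*=L^c$.
\end{lem}
\begin{proof}
Let $v$ implement $N\sim L$ as above, and let $w$ implement $L\sim L_1$
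with $w^*w=rr'$, where $r\in L$ and $r'\in L^c$. Since $L$ and $L^c$ are
factors, there are non-zero partial isometries $a\in rLq$ and
$a'\in r'L^cq'$. Then $waa'v$ implements $N\sim L_1$, with the product
of the ratios. Reflexivity and symmetry are clear.

By construction $N\sim N^t$ with ratio $t$, so for the last assertion we
may assume $t=1$. After cutting down, $\tau(p)=\tau(q)$ and
$\tau(p')=\tau(q')$ are inverses of integers. Choose partial isometries
$a_i\in N$ and $b_i\in L$ with $a_i^*a_i=p$, $b_i^*b_i=q$ and
$\sum_ia_ia_i^*=\sum_ib_ib_i^*=1$. Choose $a_j'\in N^c$ and
$b_j'\in L^c$ likewise for $p'$ and $q'$. The unitary
$u=\sum_{i,j}b_ib_j'v(a_ia_j')^*$ carries $N$ onto $L$, and hence $N^c$
onto $L^c$.
\end{proof}

Now let $M=Q\ov P$, with $Q$ a finite factor and $P$ a type
$\mathrm{II}_1$ factor. The basic construction $B=Q\ov\B(L^2(P))$ is the
commutant of the right action of $Q$ on $L^2(M)$. It is generated by $M$
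and the right action of $P$. The projection $e_Q$ onto $L^2(Q)$
satisfies $e_QBe_Q=Qe_Q$, and we normalize the trace of $B$ by
$\Tr(e_Q)=1$.

\begin{prop}\label{split}
Let $N$ be a tensor factor of $M$. If $D=N'\cap B$ contains a non-zero
projection of finite trace, then $N\sim L$ for some tensor factor $L$ of
$Q$.
\end{prop}
\begin{proof}
If $N$ is finite dimensional, then $N\sim\C1$. So let $N$ be of type
$\mathrm{II}_1$. The algebra $D$ contains $N^c$ and the right action of
$P$. Therefore
\begin{equation}\label{gen}
B=N\vee D.
\end{equation}
In particular $D$ is a factor, so the $\U(D)$-conjugates of the given
projection have supremum $1$. A supremum of finitely many of them gives
a projection $e\in D$ with $1\le\Tr(e)<\infty$. Since $x\mapsto\Tr(xe)$
is a normal finite trace on $N$, there is a projection $p\in N$ with
$\Tr(pe)=1$. Choose $V\in B$ with $V^*V=e_Q$ and $VV^*=pe$.

Conjugation by $V^*$ identifies $peBpe$ with $Qe_Q\cong Q$. Thus the
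formula $\theta(x)e_Q=V^*xV$ defines a unital normal embedding
$\theta\colon pNp\to Q$, and $xV=V\theta(x)$. By \eqref{gen}, the
algebra $peBpe$ is generated by the commuting algebras $(pNp)e$ and
$p(eDe)$. Hence $L=\theta(pNp)$ is a tensor factor of $Q$.

Consider the unit vector $\xi=V1\in pL^2(M)$. As $V$ commutes with the
right action of $Q$, we have $x\xi=\xi\theta(x)$ for $x\in pNp$. By
uniqueness of the polar decomposition $\xi=v|\xi|$, the non-zero partial
isometry $v\in pM$ satisfies $xv=v\theta(x)$. It follows that
$v^*v\in L'\cap M$ and $vv^*\in(pNp)'\cap pMp=pN^c$. Writing $vv^*=pp'$
with $p'\in N^c$, we get $vLv^*=(pNp)p'$. This says that $L\sim N$.
\end{proof}

\section{Proof of the Main Theorem}\label{proofs}
We return to $M=\LG_0\ov\LG_1\ov\cdots\ov\LG_n$. Propositions \ref{pos}
and \ref{split} together describe all its tensor factors.

\begin{prop}\label{all}
For every tensor factor $N$ of $M$, there are a tensor factor $N_0$ of
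$\LG_0$ and a set $I\subset\{1,\ldots,n\}$ such that $N\sim N_0\ov M_I$.
\end{prop}
\begin{proof}
We use induction on $n$, there being nothing to prove for $n=0$. For
$n\ge1$ the factor $M$ is not amenable, so $N$ and $N^c$ are not both
amenable. The assertion for $N$ is equivalent to the assertion for
$N^c$, so we may assume that $N^c$ is not amenable. By
Proposition~\ref{pos}, some $N'\cap B_k$ contains a non-zero projection
of finite trace. By Proposition~\ref{split}, applied to
$M=Q_k\ov\LG_k$, we have $N\sim L$ for a tensor factor $L$ of $Q_k$. The
induction hypothesis gives $L\sim N_0\ov M_I$ in $Q_k$, hence in $M$,
and $\sim$ is transitive.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
For Theorem~\ref{main1}, take $\G_0$ trivial. Proposition~\ref{all}
gives $N_1\sim M_{I_1}$ for some $I_1$. Let $I_2$ be the complement of
$I_1$ and apply Lemma~\ref{amp}.

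For Theorem~\ref{main2}, take for $\G_0$ the group of finitely supported
permutations of the integers, so that $\LG_0=\RR$.
Proposition~\ref{all} gives a decomposition $\RR=\RR_1\ov\RR_2$ and a
partition $I_1\sqcup I_2$ with $N_i\sim\RR_i\ov M_{I_i}$ for $i=1,2$.
Suppose that $\RR_i$ is finite dimensional. Then $M_{I_i}$ is an
amplification of the McDuff factor $N_i$, so
$M_{I_i}\cong M_{I_i}\ov\RR$. By Theorem~\ref{main1}, the factor $\RR$
is an amplification of some $M_J$ with $J\ne\emptyset$. This is
impossible, since $M_J$ is not amenable.

So $\RR_1$ and $\RR_2$ are of type $\mathrm{II}_1$. Let $t$ be the ratio
in $N_1\sim\RR_1\ov M_{I_1}$. Replacing the decomposition of $\RR$ by
$\RR_1^{1/t}\ov\RR_2^t$ makes the ratio equal to $1$, and
Lemma~\ref{amp} provides the unitary $u$. Finally, $\RR_i\subset\RR$ is
amenable, while $M_{I_i}$ is amenable only for $I_i=\emptyset$. This
proves the last assertion.
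\end{proof}

\begin{proof}[Proof of Theorem \ref{emb}]
Take $\G_0$ trivial in case (1) and $\LG_0=\RR$ in case (2). Order the
factors so that $N_2,\ldots,N_m$ are not amenable. We use induction on
$n$. In both cases $N_1$ does not embed in $\LG_0$, which settles $n=0$.
Let $n\ge1$ and $m\ge2$, and put $N=N_1\ov\cdots\ov N_{m-1}$. The
algebra $N'\cap M$ contains $N_m$, so Proposition~\ref{pos} gives a
projection $e\in N'\cap B_k$ of trace $t\in(0,\infty)$. The map
$x\mapsto xe$ embeds $N$ in $eB_ke$. Hence $Q_k$ is of type
$\mathrm{II}_1$ and $eB_ke\cong Q_k^t$. It follows that
$N_1^{1/t}\ov N_2\ov\cdots\ov N_{m-1}$ embeds in $Q_k$, and the
induction hypothesis gives $m-1\le n-1$.
\end{proof}

\end{document}
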